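\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{lem}[Theo]{Lemma}
\newtheorem{prop}[Theo]{Proposition}
\theoremstyle{remark}
\newtheorem{Rema}[Theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Div}{\operatorname{div}}


\begin{document}
\title[Axisymmetric Euler-Boussinesq system]
{A short proof of global well-posedness for the axisymmetric Euler-Boussinesq system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Hmidi and Rousset on the global well-posedness of the three-dimensional Euler-Boussinesq system for axisymmetric data without swirl. It combines maximal regularity for the heat equation with an elementary bound for the square of the velocity which is linear in $\omega/r$. The extra integrability and moment assumptions on the initial density turn out to be unnecessary.
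\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the Boussinesq description of a buoyant fluid, variations of the density act on the motion only through gravity. For a fluid which conducts heat but has no viscosity, the equations are
\begin{equation}\label{bs}
\left\{\begin{array}{ll}
\partial_t v+v\cdot\nabla v+\nabla \Pi=\rho e_z,\quad (t,x)\in\RR_+\times\RR^3,\\
\partial_t\rho+v\cdot\nabla\rho-\Delta\rho=0,\\
\Div v=0,\\
(v,\rho)_{|t=0}=(v_0,\rho_0),
\end{array}\right.
\end{equation}
where $v$ is the velocity, $\Pi$ the pressure, $\rho$ the density (or temperature) and $e_z=(0,0,1)$. In two dimensions the analogous system is globally well-posed, see for instance \cite{Chae,DP}. In three dimensions \eqref{bs} contains the Euler equation as the case $\rho=0$. It is therefore natural to work in a class where the Euler equation has global smooth solutions.

The classical example is that of axisymmetric flows without swirl. In cylindrical coordinates $(r,\theta,z)$, this means that
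$$
v=v^r(t,r,z)e_r+v^z(t,r,z)e_z,\qquad \rho=\rho(t,r,z).
$$
Then $\omega=\operatorname{curl}v=\omega_\theta e_\theta$, and with $\zeta=\omega_\theta/r$ we have
\begin{equation}\label{vort}
(\partial_t+v\cdot\nabla)\,\omega_\theta=\frac{v^r}{r}\,\omega_\theta-\partial_r\rho,
\qquad
(\partial_t+v\cdot\nabla)\,\zeta=-\frac{\partial_r\rho}{r}\cdot
\end{equation}
When $\rho=0$, the Lebesgue norms of $\zeta$ are conserved, which is the basis of the global results of Ukhovskii and Yudovich \cite{UY} and Ladyzhenskaya \cite{La}. Shirota and Yanagisawa \cite{SY} treated all such data in $H^s$, $s>\frac52$. They bound $v^r/r$ in terms of $\zeta$, deduce that $\omega$ stays bounded, and apply the Beale-Kato-Majda criterion \cite{BKM}. Rougher data are considered in \cite{Da,AHK}.

For the full system, Hmidi and Rousset \cite{HR} proved global well-posedness when $v_0\in H^s$, $\rho_0\in H^{s-2}\cap L^m$ and $r^2\rho_0\in L^2$, with $s>\frac52$ and $m>6$. They remove the source term from the equation for $\zeta$ by passing to the unknown $\zeta+\frac{\partial_r}{r}\Delta^{-1}\rho$. This produces the commutator $[\frac{\partial_r}{r}\Delta^{-1},v\cdot\nabla]\rho$, which they estimate in the Lorentz space $L^{3,1}$ by paradifferential calculus. Their bound involves moments of $\rho$, whose control requires De Giorgi-Nash iterations, a second commutator estimate and a logarithmic inequality in Besov spaces. Sulaiman \cite{Su} extended the theorem to critical Besov spaces, with the same integrability and moment assumptions, by using the bound for $\zeta$ from \cite{HR}. We know of no other proof of that bound.

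The purpose of this paper is to give a direct argument, which yields the following statement.

\begin{Theo}\label{main}
Let $s>\frac52$. Assume that $v_0\in H^s$ is divergence free and axisymmetric without swirl, and that $\rho_0\in H^{s-2}$ is axisymmetric. Then \eqref{bs} has a unique global solution with
$$
v\in\mathcal C(\RR_+;H^s),\qquad
\rho\in\mathcal C(\RR_+;H^{s-2})\cap L^1_{\rm loc}(\RR_+;W^{1,\infty}).
$$
This solution has the following additional properties.
\begin{enumerate}
\item If $\rho_0\in L^m$ with $2\le m<\infty$, then $\rho\in\mathcal C(\RR_+;L^m)$.
\item If $r^2\rho_0\in L^2$, then $r^2\rho\in\mathcal C(\RR_+;L^2)$.
\end{enumerate}
\end{Theo}

\begin{Rema}
Theorem \ref{main} contains \cite[Theorem 1.1]{HR}. It also confirms the suggestion, made in \cite{HR}, that the moment assumption is only technical.
\end{Rema}

\begin{Rema}
The exponent $m$ has to be finite, here as in \cite{HR}. Indeed $\rho(t)$ is a continuous function for almost every $t>0$, so it cannot converge in $L^\infty$ to a discontinuous $\rho_0$. For bounded $\rho_0$ we obtain $\|\rho(t)\|_{L^\infty}\le\|\rho_0\|_{L^\infty}$, and hence weak-$*$ continuity.
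\end{Rema}

Let us outline the proof. The source term $\partial_r\rho/r$ costs two derivatives, and the heat equation gains two. So one would like to regard $v\cdot\nabla\rho$ as a source term, as can be done in two dimensions \cite{DP}. This route is discussed in \cite{HR} and set aside, because the energy is the only known bound for $v$. However, we do not need a known bound for $v$. It is enough to have one which is linear in the quantity being estimated. With the weight
$$
\phi=(1+r^2)^{-\frac12},
$$
we shall prove that
\begin{equation}\label{two}
\big\|\phi|v|^2\big\|_{L^p}\lesssim\|v\|_{L^2}\big(\|v\|_{L^2}+\|\zeta\|_{L^p}\big),
\qquad
\big\|\phi|\nabla\rho|^2\big\|_{L^p}\lesssim\|\rho\|_{L^\infty}\|\phi\rho\|_{W^{2,p}}.
\end{equation}
The norm $\|v\|_{L^2}$ is controlled by the energy. After any positive time, $\|\rho\|_{L^\infty}$ is controlled by the maximum principle. Hence $\phi\,v\cdot\nabla\rho$ is bounded in $L^p$ by the geometric mean of $1+\|\zeta\|_{L^p}$ and $\|\phi\rho\|_{W^{2,p}}$. The weight costs nothing, since $\partial_r\rho/r$ itself carries a factor $1/r$ far from the axis. Maximal regularity for $\phi\rho$ and the linear Gronwall lemma then bound $\zeta$ in $L^p$, and we conclude as for the Euler equation. The change of unknown, its commutator, the Lorentz spaces, the moment estimates and the De Giorgi-Nash iterations are all avoided.

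The first inequality in \eqref{two} is a two-dimensional Gagliardo-Nirenberg inequality in disguise. Without symmetry, one would only get the power $\frac{6(p-1)}{5p-6}>1$ of $\|\omega\|_{L^p}$. The idea of using the kinetic energy at the two-dimensional scaling comes from the study of vortex stretching by Childress \cite{Ch} and by Lim and Jeong \cite{LJ}. The closest result we know is \cite[Proposition 3.1]{LJ}. It bounds $v^r$ at the outer radius $R$ of a compactly supported vorticity by $CR^{\frac14}\|v\|_{L^2}^{\frac12}\|\zeta\|_{L^\infty}^{\frac12}$ plus a term independent of $R$. See \cite{Eg} for related bounds with $\zeta\in L^p$. Our version concerns the whole velocity, has no support condition, and is proved by Hedberg's maximal function argument \cite{He} (see also \cite{MS}). The second inequality in \eqref{two} is a weighted form of a classical one \cite{Ni}.

Section \ref{sec-prelim} collects standard material, and Section \ref{sec-interp} proves \eqref{two}. The a priori estimates are in Section \ref{sec-apriori}, where the main step is Proposition \ref{zeta}. Theorem \ref{main} is deduced in Section \ref{sec-proof}. Two appendices contain the routine proofs of the linear estimates and of local existence. No result of \cite{HR} is used.

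\section{Preliminaries}\label{sec-prelim}

\subsection{Notation and parabolic estimates}
We write $X\lesssim Y$ for $X\le CY$, where $C$ depends at most on the exponents involved, and $L^a_tB$ for $L^a(0,t;B)$. The pressure is eliminated with the Leray projector $\PP$. We denote by $\mathcal M$ the Hardy-Littlewood maximal operator, which is bounded on $L^p$ for $p>1$ \cite[Chapter I]{St}.

Given $s>\frac52$, we fix $\sigma\in\,]\frac52,s[$ and then $p_0\in\,]3,\infty[$ such that $H^{\sigma-2}\hookrightarrow L^{p_0}$. Thus
\begin{equation}\label{emb}
H^s\hookrightarrow H^\sigma\hookrightarrow W^{1,\infty}\cap W^{2,p},\qquad 2\le p\le p_0.
\end{equation}
The weight $\phi$ is smooth and satisfies $|\nabla\phi|\le\phi\le1$ and $|\nabla^2\phi|\lesssim\phi$. By the Leibniz rule,
\begin{equation}\label{equiv}
\|\phi g\|_{W^{k,p}}\lesssim\sum_{j=0}^k\|\phi\nabla^jg\|_{L^p}\lesssim\|\phi g\|_{W^{k,p}},\qquad k=1,2.
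\end{equation}

We shall use the classical maximal regularity theorem in the following form. It is \cite[Theorem 7.3]{Le}, combined with the inequality $\|g\|_{W^{2,p}}\lesssim\|g\|_{L^p}+\|\Delta g\|_{L^p}$.

\begin{lem}\label{maxreg}
Let $1<p<\infty$ and $0<t\le T<\infty$. If $f_0\in W^{2,p}$ and $F\in L^2_tL^p$, then the solution of $\partial_tf-\Delta f=F$, $f(0)=f_0$, given by Duhamel's formula satisfies
$$
\|f\|_{L^2_tW^{2,p}}\le C_{p,T}\big(\|f_0\|_{W^{2,p}}+\|F\|_{L^2_tL^p}\big).
$$
\end{lem}

The next lemma is standard. Its proof is recalled in Appendix \ref{appA}.

\begin{lem}\label{linear}
Let $v\in L^\infty([0,T]\times\RR^3)$ be divergence free and let $\rho_0\in L^2$. The equation $\partial_t\rho+\Div(v\rho)=\Delta\rho$ has a unique solution $\rho\in\mathcal C([0,T];L^2)$ with $\rho(0)=\rho_0$. It satisfies $\rho\in L^2_TH^1$, $\partial_t\rho\in L^2_TH^{-1}$ and
$$
2\|\nabla\rho\|_{L^2_TL^2}^2\le\|\rho_0\|_{L^2}^2,\qquad
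\|\rho(t)\|_{L^m}\le\|\rho_0\|_{L^m}\quad(2\le m\le\infty).
$$
If $\rho_0\in L^m$ with $2\le m<\infty$, then $\rho\in\mathcal C([0,T];L^m)$. If $r^2\rho_0\in L^2$, then $r^2\rho\in\mathcal C([0,T];L^2)$.
\end{lem}

\subsection{Dyadic decomposition and local solutions}
Let $(\Delta_q)_{q\ge-1}$ be the nonhomogeneous Littlewood-Paley operators \cite[Chapter 2]{BCD}. They serve only for the local theory and for the continuation of Sobolev regularity. In the manner of Chemin and Lerner \cite{CL}, we measure a pair $(v,\rho)$ by
$$
N(t)=\big\|\big(2^{qs}a_q(t)\big)_{q}\big\|_{\ell^2},\qquad
a_q(t)=\sup_{[0,t]}\|\Delta_qv\|_{L^2}+4^{-q}\sup_{[0,t]}\|\Delta_q\rho\|_{L^2}+\|\Delta_q\rho\|_{L^1_tL^2}.
$$
Thus $N(t)$ controls $\|v(t)\|_{H^s}+\|\rho(t)\|_{H^{s-2}}$, and the two are comparable at $t=0$. A solution $(v,\rho)\in\mathcal C([0,T];L^2)$ of \eqref{bs} will be called \emph{regular} on $[0,T]$ if $N(T)<\infty$. The following proposition needs no symmetry and is proved in Appendix \ref{appB}.

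\begin{prop}\label{local}
Let $s>\frac52$, and let $(v_0,\rho_0)\in H^s\times H^{s-2}$ with $\Div v_0=0$.
\begin{enumerate}
\item There is a regular solution on some interval $[0,T]$, where $T>0$ depends only on an upper bound for $\|v_0\|_{H^s}+\|\rho_0\|_{H^{s-2}}$.
\item Every regular solution on $[0,T]$ belongs to $\mathcal C([0,T];H^s\times H^{s-2})$. It satisfies $\rho\in L^1_TH^\sigma$ and, for $t\le T$,
\begin{equation}\label{Nest}
N(t)\le CN(0)\exp\Big(C\int_0^t\big(1+\|\nabla v\|_{L^\infty}+\|\nabla\rho\|_{L^\infty}\big)d\tau\Big).
\end{equation}
\end{enumerate}
\end{prop}

We also need the logarithmic inequality behind the criterion of \cite{BKM}: if $v\in H^s$ is divergence free, then
\begin{equation}\label{log}
\|\nabla v\|_{L^\infty}\lesssim\big(1+\|v\|_{L^2}+\|\omega\|_{L^\infty}\big)\log\big(e+\|v\|_{H^s}\big).
\end{equation}
To see it, separate the blocks $q=-1$, $0\le q<Q$ and $q\ge Q$. The Bernstein inequalities give $\|\nabla v\|_{L^\infty}\lesssim\|v\|_{L^2}+Q\|\omega\|_{L^\infty}+2^{-Q(s-\frac52)}\|v\|_{H^s}$, and it remains to choose $Q$.

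\subsection{Some properties of axisymmetric flows}
Let $v\in H^s$ be divergence free and axisymmetric without swirl, and let $\rho\in H^2$ be axisymmetric. Differentiating in the angular direction, we find
$$
(e_\theta\cdot\nabla)\,\omega=-\zeta e_r,\qquad (e_\theta\cdot\nabla)\nabla\rho=\frac{\partial_r\rho}{r}\,e_\theta .
$$
Since also $|\partial_r\rho|\le|\nabla\rho|$ and $(1+r)^{-1}\le\phi$, we obtain
\begin{equation}\label{point}
|\zeta|\le|\nabla\omega|,\qquad
\Big|\frac{\partial_r\rho}{r}\Big|\le\phi\,\big(|\nabla\rho|+|\nabla^2\rho|\big).
\end{equation}
In particular $\|\zeta\|_{L^p}\lesssim\|v\|_{H^s}$ for $2\le p\le p_0$, by \eqref{emb}. As $\omega\in L^2\cap L^\infty$, the Biot-Savart integral
\begin{equation}\label{BS}
v(x)=\frac1{4\pi}\int_{\RR^3}\frac{\omega(y)\times(x-y)}{|x-y|^3}\,dy
\end{equation}
converges absolutely for every $x$. The next estimate goes back to \cite{SY}, see also \cite{Da,AHK}. We include a proof for completeness.

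\begin{lem}\label{vr}
We have $\|v^r/r\|_{L^\infty}\lesssim\|\zeta\|_{L^2}+\|\zeta\|_{L^{p_0}}$.
\end{lem}

\begin{proof}
By symmetry we may take $x=(r,0,z)$ with $r>0$, so that $v^r=v^1(x)$. Set $\bar y=(-y_1,y_2,y_3)$, $a=|x-y|$ and $b=|x-\bar y|$. Since $\omega(y)=\zeta(y)(-y_2,y_1,0)$ and $\zeta(\bar y)=\zeta(y)$, formula \eqref{BS} gives
$$
v^r=\frac1{4\pi}\int_{y_1>0}y_1(z-y_3)\Big(\frac1{a^3}-\frac1{b^3}\Big)\zeta(y)\,dy.
$$
For $y_1>0$ we have $y_1\le b$, $|z-y_3|\le a$ and $0\le b-a\le2r$. Therefore $0\le a^{-3}-b^{-3}\le 6r/(a^3b)$, and $|v^r|/r\lesssim|\cdot|^{-2}*|\zeta|$. The function $|\cdot|^{-2}$ is in $L^2$ outside the unit ball, and in $L^{p_0'}$ inside it because $p_0>3$. The H\"older inequality concludes the proof.
\end{proof}

\section{Interpolation estimates}\label{sec-interp}

We now prove the two inequalities in \eqref{two}.

\subsection{The square of the velocity}

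\begin{Theo}\label{key}
Let $v\in H^s$ be divergence free and axisymmetric without swirl, and let $2\le p\le p_0$. Then
$$
\big\|\phi|v|^2\big\|_{L^p}\lesssim\|v\|_{L^2}\big(\|v\|_{L^2}+\|\zeta\|_{L^p}\big).
$$
\end{Theo}

\begin{proof}
We may assume that $E=\|v\|_{L^2}>0$. Let $x$ be a point at distance $r$ from the axis, let $\varepsilon>0$, and let $v_B$ be the mean of $v$ over the ball $B=B(x,\varepsilon)$. We estimate $v_B$ and $v(x)-v_B$ separately.

There are at least $(r+\varepsilon)/(2\varepsilon)$ pairwise disjoint images of $B$ under rotations about the axis. This is trivial if $r\le\varepsilon$. If $r>\varepsilon$, it holds because $B$ lies in a wedge of opening $2\arcsin(\varepsilon/r)\le\pi\varepsilon/r$. All these balls carry the same kinetic energy, so that
$$
|v_B|\lesssim\varepsilon^{-\frac32}\|v\|_{L^2(B)}\lesssim\frac{E}{\varepsilon\sqrt{r+\varepsilon}}\cdot
$$
Next, by Newton's theorem on the field of a homogeneous ball, the mean of $(x'-y)/|x'-y|^3$ over $x'\in B$ equals $(x-y)/\max(|x-y|,\varepsilon)^3$. Thus \eqref{BS} gives
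$$
v(x)-v_B=\frac1{4\pi}\int_B\Big(\frac1{|x-y|^3}-\frac1{\varepsilon^3}\Big)\,\omega(y)\times(x-y)\,dy.
$$
On $B$ we have $|\omega|\le(r+\varepsilon)|\zeta|$. Splitting $B$ into dyadic shells, we get
$$
|v(x)-v_B|\le(r+\varepsilon)\int_B\frac{|\zeta(y)|}{|x-y|^2}\,dy\lesssim\varepsilon(r+\varepsilon)\,\mathcal M\zeta(x).
$$
Hence there is an absolute constant $K$ such that, for every $\varepsilon>0$,
\begin{equation}\label{hed}
|v(x)|\le\frac{KE}{\varepsilon\sqrt{r+\varepsilon}}+K\varepsilon(r+\varepsilon)\,\mathcal M\zeta(x).
\end{equation}

Suppose that $|v(x)|>2KE$. The first term on the right of \eqref{hed} tends to infinity as $\varepsilon\to0$ and is at most $KE$ at $\varepsilon=1$. So we can choose $\varepsilon\in\,]0,1[$ for which it equals $|v(x)|/2$. The second term is then at least $|v(x)|/2$, and multiplying the two terms yields
$$
|v(x)|^2\le4K^2E\sqrt{1+r}\;\mathcal M\zeta(x).
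$$
Since $\phi\sqrt{1+r}$ is bounded and $\phi\le1$, it follows that
$$
\int_{\RR^3}\phi^p|v|^{2p}dx\lesssim E^p\int_{\RR^3}(\mathcal M\zeta)^pdx+\int_{\{|v|\le2KE\}}|v|^{2p}dx
\lesssim E^p\|\zeta\|_{L^p}^p+E^{2p-2}\|v\|_{L^2}^2.
$$
This is the desired inequality.
\end{proof}

\subsection{The square of the density gradient}

\begin{prop}\label{GN}
For $\rho\in H^\sigma$ and $2\le p\le p_0$, we have
$$
\big\|\phi|\nabla\rho|^2\big\|_{L^p}\lesssim\|\rho\|_{L^\infty}\|\phi\rho\|_{W^{2,p}}.
$$
\end{prop}

\begin{proof}
By \eqref{emb} and density we may assume that $\rho\in\mathcal C_c^\infty$. Set $g=\phi|\nabla\rho|^2$. Integrating by parts and using $|\nabla\phi|\le\phi$, we obtain
$$
\|g\|_{L^p}^p=-\int_{\RR^3}\rho\,\Div\big(\phi^p|\nabla\rho|^{2p-2}\nabla\rho\big)dx
\lesssim\|\rho\|_{L^\infty}\int_{\RR^3}g^{p-1}\,\phi\,\big(|\nabla\rho|+|\nabla^2\rho|\big)dx.
$$
By the H\"older inequality and \eqref{equiv}, the last integral is at most $C\|g\|_{L^p}^{p-1}\|\phi\rho\|_{W^{2,p}}$.
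\end{proof}

\section{A priori estimates}\label{sec-apriori}

In this section $T^*$ is finite, and $(v,\rho)$ is an axisymmetric solution without swirl which is regular on $[0,t]$ for every $t<T^*$. We assume in addition that
\begin{equation}\label{extra}
\rho_0\in H^\sigma.
\end{equation}
In Section \ref{sec-proof} this will be arranged by moving the initial time. The letter $C_0$ denotes constants which depend on $T^*$, on the exponents and on $\|v_0\|_{H^s}+\|\rho_0\|_{H^\sigma}$, but not on $t<T^*$.

\subsection{Energy and transport estimates}
Testing the velocity equation with $v$ gives $\|v(t)\|_{L^2}\le\|v_0\|_{L^2}+\|\rho\|_{L^1_tL^2}$. Together with Lemma \ref{linear} and \eqref{extra}, this yields
\begin{equation}\label{energy}
\|v(t)\|_{L^2}+\|\rho(t)\|_{L^2\cap L^\infty}+\|\nabla\rho\|_{L^2_tL^2}\le C_0.
\end{equation}
The velocity is Lipschitz in space, and its flow preserves both the Lebesgue measure and the set $\{r>0\}$. In this set $\omega_\theta$ and $\zeta$ are locally $W^{1,1}$ functions of $(t,x)$, by Proposition \ref{local} and the vorticity equation. We may thus integrate \eqref{vort} along almost every trajectory. For $2\le p\le p_0$ and $2\le m\le\infty$ we get
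\begin{align}
\|\zeta(t)\|_{L^p}&\le\|\zeta_0\|_{L^p}+\|\partial_r\rho/r\|_{L^1_tL^p},\label{tr1}\\
\|\omega(t)\|_{L^m}&\le\big(\|\omega_0\|_{L^m}+\|\nabla\rho\|_{L^1_tL^m}\big)\exp\big(\|v^r/r\|_{L^1_tL^\infty}\big).\label{tr2}
\end{align}

\subsection{Strong estimates}
We bound in turn $\zeta$, the vorticity and the Sobolev norms.

\subsubsection{The $L^p$ norms of $\omega/r$}

\begin{prop}\label{zeta}
For $2\le p\le p_0$ and $t<T^*$, we have $\|\zeta(t)\|_{L^p}\le C_0$.
\end{prop}

\begin{proof}
Set
$$
D(t)=\|\phi\rho(t)\|_{W^{2,p}},\qquad Y(t)=1+\|\zeta_0\|_{L^p}+\int_0^tD(\tau)\,d\tau.
$$
The function $Y$ is finite and continuous on $[0,T^*[$, because $\rho\in L^1_tH^\sigma$. By \eqref{tr1}, \eqref{point} and \eqref{equiv},
\begin{equation}\label{zY}
1+\|\zeta(t)\|_{L^p}\lesssim Y(t).
\end{equation}
The function $\phi\rho$ solves
$$
(\partial_t-\Delta)(\phi\rho)=F,\qquad F=-\phi\,v\cdot\nabla\rho-2\nabla\phi\cdot\nabla\rho-\rho\,\Delta\phi.
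$$
For the first term of $F$ we use the Cauchy-Schwarz inequality, Theorem \ref{key}, Proposition \ref{GN}, \eqref{energy} and \eqref{zY}:
$$
\|\phi\,v\cdot\nabla\rho\|_{L^p}^2\le\big\|\phi|v|^2\big\|_{L^p}\big\|\phi|\nabla\rho|^2\big\|_{L^p}\le C_0YD.
$$
For the other two, \eqref{equiv}, interpolation and \eqref{energy} give
$$
\|2\nabla\phi\cdot\nabla\rho+\rho\,\Delta\phi\|_{L^p}^2\lesssim\|\phi\rho\|_{W^{1,p}}^2\lesssim\|\phi\rho\|_{L^p}\,D\le C_0D.
$$
Hence $\|F\|_{L^p}^2\le C_0YD$, which is integrable on $[0,t]$ for each $t<T^*$. Moreover $\phi\rho_0\in W^{2,p}$ by \eqref{extra}. Lemma \ref{maxreg} then shows that $D\in L^2(0,t)$ and that
$$
\int_0^tD^2d\tau\le C_0+C_0\int_0^tYD\,d\tau\le C_0+\frac12\int_0^tD^2d\tau+C_0\int_0^tY^2d\tau.
$$
We absorb the middle term and use the Cauchy-Schwarz inequality in time to find
$$
Y(t)^2\le C_0+2T^*\int_0^tD^2d\tau\le C_0+C_0\int_0^tY^2d\tau.
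$$
The Gronwall lemma gives $Y\le C_0$, and we conclude by \eqref{zY}.
\end{proof}

\subsubsection{The maximum of the vorticity}

\begin{prop}\label{omega}
For $t<T^*$, we have $\|\omega(t)\|_{L^\infty}+\|\nabla\rho\|_{L^1_tL^\infty}\le C_0$.
\end{prop}

\begin{proof}
Proposition \ref{zeta}, with $p=2$ and $p=p_0$, and Lemma \ref{vr} give $\|v^r/r\|_{L^\infty}\le C_0$. Taking $m=2$ in \eqref{tr2} and using \eqref{energy}, we deduce that
$$
\|v(t)\|_{L^6}\lesssim\|\nabla v(t)\|_{L^2}=\|\omega(t)\|_{L^2}\le C_0.
$$
Let $h(t)=\|\nabla\rho(t)\|_{L^\infty}$, which is integrable on $[0,T]$ for each $T<T^*$. The operator $\nabla e^{t\Delta}$ maps $L^6$ to $L^\infty$ with norm $Ct^{-\frac34}$. Thus Duhamel's formula yields
$$
h(t)\le h(0)+C_0\int_0^t(t-\tau)^{-\frac34}h(\tau)\,d\tau.
$$
Multiplying by $e^{-\lambda t}$ and integrating over $[0,T]$, we get
$$
\int_0^Te^{-\lambda t}h(t)\,dt\le\frac{h(0)}{\lambda}+C_0\lambda^{-\frac14}\int_0^Te^{-\lambda t}h(t)\,dt.
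$$
For $\lambda$ large, independently of $T$, the last term is absorbed. This proves that $\|\nabla\rho\|_{L^1_TL^\infty}\le C_0$. The bound for $\omega$ follows from \eqref{tr2} with $m=\infty$.
\end{proof}

\subsubsection{Sobolev norms}

\begin{prop}\label{sob}
For $t<T^*$, we have $\|v(t)\|_{H^s}+\|\rho(t)\|_{H^{s-2}}\le C_0$.
\end{prop}

\begin{proof}
By \eqref{log}, \eqref{energy} and Proposition \ref{omega}, we have $\|\nabla v\|_{L^\infty}\le C_0\log(e+N)$. Inserting this and the bound for $\nabla\rho$ into \eqref{Nest}, we obtain
$$
\log\big(e+N(t)\big)\le C_0+C_0\int_0^t\log\big(e+N(\tau)\big)d\tau.
$$
The Gronwall lemma gives $N(t)\le C_0$.
\end{proof}

\section{Proof of the main result}\label{sec-proof}

We begin with uniqueness. Let $(v^1,\rho^1)$ be a regular solution on $[0,T]$, and let $(v^2,\rho^2)$ be any solution in $\mathcal C([0,T];H^s\times L^2)$ with the same data. The differences $\delta v=v^2-v^1$ and $\delta\rho=\rho^2-\rho^1$ satisfy
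$$
\partial_t\delta v+\PP(v^2\cdot\nabla\delta v)=\PP(\delta\rho\,e_z-\delta v\cdot\nabla v^1),\qquad
\partial_t\delta\rho+v^2\cdot\nabla\delta\rho-\Delta\delta\rho=-\delta v\cdot\nabla\rho^1.
$$
We have $\partial_t\delta v\in L^\infty_TL^2$, while $\delta\rho\in L^2_TH^1$ and $\partial_t\delta\rho\in L^2_TH^{-1}$ by Lemma \ref{linear}. So we may test these equations with $\delta v$ and $\delta\rho$, which gives
$$
\frac d{dt}\big(\|\delta v\|_{L^2}^2+\|\delta\rho\|_{L^2}^2\big)\lesssim
\big(1+\|\nabla v^1\|_{L^\infty}+\|\nabla\rho^1\|_{L^\infty}\big)\big(\|\delta v\|_{L^2}^2+\|\delta\rho\|_{L^2}^2\big).
$$
The first factor on the right is integrable on $[0,T]$, so the two solutions coincide.

Let us turn to existence. By Proposition \ref{local} and uniqueness, there is a maximal $T^*\in\,]0,\infty]$ and a solution which is regular on $[0,t]$ for all $t<T^*$. The system is invariant under $(v,\rho)\mapsto(R^{-1}v\circ R,\rho\circ R)$ for every orthogonal matrix $R$ with $Re_z=e_z$. The pairs fixed by all these maps are exactly the axisymmetric ones without swirl. By uniqueness, the solution therefore keeps the symmetry of the data.

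Assume that $T^*<\infty$. Since $\rho\in L^1_tH^\sigma$ for $t<T^*$, there is $t_0\in\,]0,T^*[$ with $\rho(t_0)\in H^\sigma$. The solution $(v,\rho)(t_0+\cdot)$ satisfies the assumptions of Section \ref{sec-apriori}. By Proposition \ref{sob}, $(v,\rho)$ is bounded in $H^s\times H^{s-2}$ on $[t_0,T^*[$. Applying Proposition \ref{local}-(1) at a time close to $T^*$, we continue it as a regular solution beyond $T^*$, which is a contradiction. Hence $T^*=\infty$.

Proposition \ref{local}-(2) and \eqref{emb} show that the solution lies in the spaces announced in Theorem \ref{main}. Finally, $v$ is bounded on $[0,T]\times\RR^3$ for every $T$, so assertions (1) and (2) follow from Lemma \ref{linear}. This completes the proof of Theorem \ref{main}. \qed

\appendix

\section{Linear convection-diffusion equations}\label{appA}

\begin{proof}[Proof of Lemma \ref{linear}]
A solution in $\mathcal C([0,T];L^2)$ solves the heat equation with source $-\Div(v\rho)\in L^2_TH^{-1}$. Hence $\rho\in L^2_TH^1$ and $\partial_t\rho\in L^2_TH^{-1}$. In this class, existence and uniqueness are given by the usual variational theory. Testing with $\rho$ gives the $L^2$ estimates. Testing with $(\pm\rho-\|\rho_0\|_{L^\infty})_+$ gives the $L^\infty$ estimate, and the $L^m$ estimate follows by interpolation.

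For $k,n\ge1$, the bounded Lipschitz function $\psi=\min(\phi^{-k},n)$ satisfies $|\nabla\psi|\le k\psi$. Testing with $\psi^2\rho$, we find
\begin{align*}
\frac12\frac d{dt}\|\psi\rho\|_{L^2}^2+\|\psi\nabla\rho\|_{L^2}^2
&=\int_{\RR^3}\psi\rho\,\nabla\psi\cdot(\rho v-2\nabla\rho)\,dx\\
&\le\big(k\|v\|_{L^\infty}+k^2\big)\|\psi\rho\|_{L^2}^2+\|\psi\nabla\rho\|_{L^2}^2.
\end{align*}
By the Gronwall lemma and the limit $n\to\infty$, we get $\|\phi^{-k}\rho(t)\|_{L^2}\le C_{k,T,v}\|\phi^{-k}\rho_0\|_{L^2}$ on $[0,T]$.

If $\rho_0\in\mathcal C_c^\infty$, then $\rho$ is continuous in $L^2$ and bounded in $L^\infty$, and $\phi^{-4}\rho$ is bounded in $L^2$. By the H\"older inequality, $\rho$ is continuous in $L^m$ for $2\le m<\infty$, and $\phi^{-2}\rho=(1+r^2)\rho$ is continuous in $L^2$. The general case follows by density, since the equation is linear and the bounds above are uniform on $[0,T]$.
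\end{proof}

\section{Proof of Proposition \ref{local}}\label{appB}

We follow the usual energy method for dyadic blocks, as presented in \cite{BCD}. Set $R_qg=[v\cdot\nabla,\Delta_q]g$. By \cite[Lemma 2.100]{BCD}, for every $\alpha>0$,
\begin{equation}\label{com}
\big\|\big(2^{q\alpha}\|R_qg\|_{L^2}\big)_q\big\|_{\ell^2}\lesssim\|\nabla v\|_{L^\infty}\|g\|_{H^\alpha}+\|\nabla g\|_{L^\infty}\|\nabla v\|_{H^{\alpha-1}}.
\end{equation}

\begin{proof}[Proof of $(2)$]
Write $v_q=\Delta_qv$ and $\rho_q=\Delta_q\rho$. Each block is continuous in time with values in $L^2$. Since $N(T)<\infty$, the series $\sum(v_q,\rho_q)$ converges in $H^s\times H^{s-2}$ uniformly on $[0,T]$, which proves the continuity. Next, $\|\rho_q\|_{L^1_tL^2}\le\min(1,4^qt)\,2^{-qs}N(t)$, and therefore
\begin{equation}\label{eta}
\int_0^t\big(\|v\|_{H^\sigma}+\|\rho\|_{H^\sigma}\big)d\tau\lesssim\eta(t)N(t),\qquad
\eta(t)=t+\sum_{q\ge-1}2^{q(\sigma-s)}\min(1,4^qt).
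\end{equation}
The function $\eta$ is finite and increasing, and it tends to $0$ as $t\to0$.

We apply $\Delta_q$ to the equations and test with $v_q$ and $\rho_q$. As $\|\rho_q\|_{H^1}^2\ge c4^q\|\rho_q\|_{L^2}^2$ for all $q\ge-1$, we obtain
\begin{align*}
\|v_q(t)\|_{L^2}&\le\|v_q(0)\|_{L^2}+\|\rho_q\|_{L^1_tL^2}+\|R_qv\|_{L^1_tL^2},\\
\|\rho_q(t)\|_{L^2}+c4^q\|\rho_q\|_{L^1_tL^2}&\le\|\rho_q(0)\|_{L^2}+\|\rho_q\|_{L^1_tL^2}+\|R_q\rho\|_{L^1_tL^2}.
\end{align*}
We use the second line to bound the term $\|\rho_q\|_{L^1_tL^2}$ in the first, and get
$$
a_q(t)\lesssim a_q(0)+\int_0^t\big(\|R_qv\|_{L^2}+4^{-q}\|R_q\rho\|_{L^2}+4^{-q}\|\rho_q\|_{L^2}\big)d\tau.
$$
Multiply by $2^{qs}$ and take the $\ell^2$ norm. The Minkowski inequality and \eqref{com}, with $(g,\alpha)=(v,s)$ and $(g,\alpha)=(\rho,s-2)$, give
$$
N(t)\lesssim N(0)+\int_0^t\big(1+\|\nabla v\|_{L^\infty}+\|\nabla\rho\|_{L^\infty}\big)N(\tau)\,d\tau.
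$$
Now \eqref{Nest} follows from the Gronwall lemma.
\end{proof}

\begin{proof}[Proof of $(1)$]
Let $J_n$ be the orthogonal projection of $L^2$ onto the functions with spectrum in $\{|\xi|\le n\}$. Consider the Friedrichs system
$$
\partial_tv^n+\PP J_n(v^n\cdot\nabla v^n)=\PP(\rho^ne_z),\qquad
\partial_t\rho^n+J_n(v^n\cdot\nabla\rho^n)=\Delta\rho^n,
$$
with data $(J_nv_0,J_n\rho_0)$. It is an ordinary differential equation in the subspace of $L^2$ where $J_nv=\PP v=v$ and $J_n\rho=\rho$. Its solution is global by the $L^2$ energy estimates.

Let $N_n$ be the corresponding function $N$. It is continuous, since only finitely many blocks are nonzero. The projection $J_n$ commutes with $\Delta_q$ and disappears when we test with $v^n_q$ and $\rho^n_q$, so \eqref{Nest} and \eqref{eta} hold for $N_n$. If $A>0$ is an upper bound for $\|v_0\|_{H^s}+\|\rho_0\|_{H^{s-2}}$, we thus have, for some $C_1$ independent of $n$,
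$$
N_n(0)\le C_1A,\qquad N_n(t)\le C_1A\exp\big(C_1\eta(t)(1+N_n(t))\big).
$$
Choose $T>0$ such that $C_1\eta(T)(1+3C_1A)\le\log2$. On $[0,T]$, the inequality $N_n(t)\le3C_1A$ implies $N_n(t)\le2C_1A$. By continuity, $N_n(T)\le2C_1A$ for all $n$.

The sequence $(v^n,\rho^n)$ is then bounded in $L^\infty_T(H^s\times H^{s-2})$, and its time derivative is bounded in $L^\infty_TH^{-2}$. By the Rellich and Ascoli theorems, a subsequence converges in $\mathcal C([0,T];L^2_{\rm loc})$, and weakly in $L^2$ at each time, to some $(v,\rho)$. The products $v^n\otimes v^n$ and $v^n\rho^n$ converge weakly in $L^2_TL^2$ to $v\otimes v$ and $v\rho$, so the limit solves \eqref{bs}. By weak lower semicontinuity and the Fatou lemma, it satisfies $N(T)\le2C_1A$. Being also Lipschitz in time with values in $H^{-2}$, it belongs to $\mathcal C([0,T];L^2)$ by interpolation. It is therefore a regular solution.
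\end{proof}

\end{document}
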